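\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cw}{C_{\mathrm w}}
\newcommand{\la}{\lessapprox}
\newcommand{\iI}{\int_I\!\int_\Omega}

\title{Large-Data Relaxation Limit and Global Weak Solutions for the Navier--Stokes--Korteweg Equations with Constant Coefficients}
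\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg equations with constant viscosities and constant capillarity, and their parabolic relaxation, in a bounded domain in dimension two or three. We prove that finite energy weak solutions of the relaxation model converge, along a subsequence and on any time interval, to a weak solution of the Navier--Stokes--Korteweg equations, provided the density and its inverse stay bounded in a fixed Lebesgue space. No strong solution is assumed to exist, and the initial data only need bounded energy. The condition on the density follows from the energy inequality if the pressure is steep enough near vacuum and at infinity. As a consequence, the Navier--Stokes--Korteweg equations have global weak solutions for all data of finite energy whenever the free energy grows like $\rho^{-a}$, $a>24$, at vacuum and like $\rho^\gamma$, $\gamma>1$, at infinity. In between it is arbitrary and may be non-convex. For free energies that are bounded near vacuum, we show that weak solutions of bounded energy can converge to a limit that is not a solution.
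\end{abstract}

\noindent\textbf{Keywords:} Navier--Stokes--Korteweg system; global weak solutions; relaxation limit; cold pressure; compactness.

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 35Q35, 35D30, 35B25, 76N10, 76T10.

\section{Introduction}

Liquid--vapor flows can be described without tracking the phase boundary by adding a gradient term to the free energy \cite{DS,AMW}. In the isothermal case this leads to the Navier--Stokes--Korteweg (NSK) equations for the density $\rho$ and the velocity $\uu$,
\begin{equation}\label{NSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p(\rho)=\dv\Sv(\nabla\uu)+\kappa\rho\nabla\Delta\rho .
\end{aligned}
\end{equation}
We pose them in $\Omega_T=(0,T)\times\Omega$, where $T>0$ is arbitrary and $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a smooth bounded domain, with $\uu=0$ and $\nabla\rho\cdot\nn=0$ on $\partial\Omega$. The viscous stress is
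\[
\Sv(\nabla\uu)=\mu\big(\nabla\uu+\nabla\uu^T-\tfrac2d\dv\uu\,\mathrm{Id}\big)+\lambda\dv\uu\,\mathrm{Id},
\]
and $\mu>0$, $\lambda\ge0$, $\kappa>0$ are constants. The pressure $p(r)=rW'(r)-W(r)$ derives from a free energy $W$, which is non-convex in a two-phase setting.

Strong solutions of \eqref{NSK} exist for short times or small data \cite{DD,Ko}. The multi-dimensional large-data theory concerns viscosities that depend on the density in a special way and yield the Bresch--Desjardins entropy; see \cite{BDL,AS,JP} for weak solutions and \cite{HMZ} for strong ones. For constant coefficients, the energy bounds the tensor $\nabla\rho\otimes\nabla\rho$ in the capillary stress only in $L^1$. Danchin and Desjardins \cite{DD} and Haspot \cite{Ha} dealt with this term in dimension two, for small energy and assuming a pointwise lower bound for the density. For large data one has had to weaken the notion of solution \cite{EGLOS,BLS}. Oschmann and Wendt \cite{OW} recently noted that no global existence result for weak solutions of \eqref{NSK} is available.

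For numerical purposes, Rohde \cite{Ro} and Hitz, Keim, Munz and Rohde \cite{HKMR} replaced the third-order term by a coupling to an order parameter $c$:
\begin{equation}\label{rNSK}
\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\\
&\partial_t(\rho\uu)+\dv(\rho\uu\otimes\uu)+\nabla p_\alpha(\rho)=\dv\Sv(\nabla\uu)+\alpha\rho\nabla(c-\rho),\\
&\beta\partial_tc-\kappa\Delta c=\alpha(\rho-c),
\end{aligned}
\end{equation}
with $\uu=0$ and $\nabla c\cdot\nn=0$ on $\partial\Omega$. Here $p_\alpha=p$, except that we cut off a singular pressure at densities below $1/\alpha$. System \eqref{rNSK} has global weak solutions \cite{OW}. Its convergence to \eqref{NSK} as $\alpha\to\infty$ was proved for $\beta=0$ by Charve \cite{Ch} for small data, and by Giesselmann, Lattanzio and Tzavaras \cite{GLT} for smooth solutions. Chaudhuri, Rohde and Wendt \cite{CRW} treated $\beta\to0$ and weak solutions of \eqref{rNSK}, for well-prepared data and as long as \eqref{NSK} has a classical solution. All these results compare with a regular solution of the target system, so they say nothing after its lifespan.

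The aim of this paper is to perform the limit without such a solution, and thereby to construct solutions of \eqref{NSK}. Our first result (Theorem~\ref{thm:limit}) states that the limit is a weak solution of \eqref{NSK}, with no defect measure, whenever $\rho_\alpha$ and $(\rho_\alpha+1/\alpha)^{-1}$ are bounded in $L^\infty(0,T;L^n(\Omega))$ for an absolute constant $n$. If $W$ is steep enough at zero and at infinity, this bound is automatic and the result is unconditional. Our second result (Theorem~\ref{thm:ex}) is the global existence of weak solutions of \eqref{NSK} for arbitrary data of finite energy. It requires a cold pressure, that is, a singularity of $W$ at vacuum, a device familiar from the work of Bresch and Desjardins \cite{BD}. We do not settle existence for pressures that are regular at vacuum. For those, we show that the compactness behind both theorems is false without a condition on the density (Proposition~\ref{prop:counter}).

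The proof rests on the observation that the capillary force becomes linear after division by $\rho$. This also underlies the entropy estimate of \cite{BDL}, which uses the test function $\nabla\rho/\rho$. With constant viscosity that test function is too singular. We use instead $\Phi/c$, where $\dv\Phi=c-e^{\ell^2\Delta}c$, and gain a fraction of a derivative. Haspot \cite{Ha} gained fractional derivatives with a test function that keeps the quadratic terms, which is why he needs small energy. Test functions built from an inverse of the divergence are classical in this context \cite{Li,FN}.

In the relaxation model we cannot divide by $\rho$, which has no regularity, and dividing by $c$ leaves a remainder at the length scale $\alpha^{-1/2}$. We control it by a second test, essentially with $-\nabla c$. The resulting cubic expression is coercive for $d\le3$ because of an integral identity known from the theory of thin films \cite{DGG}.

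Section~\ref{sec:main} contains the definitions and the main results. In Section~\ref{sec:prep} we estimate the order parameter and enlarge the class of test functions. The two key estimates are proved in Sections~\ref{sec:error} and~\ref{sec:unif}. Sections~\ref{sec:limit}, \ref{sec:ex} and~\ref{sec:counter} contain the proofs of the three results, and Section~\ref{sec:concl} lists open questions.

\section*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $H^s=H^s(\Omega)$, and $\Cw$ for weakly continuous functions of time. The operator $e^{t\Delta}$ is the Neumann heat semigroup. We omit $\mathrm dx$ and $\mathrm dt$. All embeddings and smoothing estimates are written with the exponents for $d=3$; they also hold for $d=2$.

\section{Main Results}\label{sec:main}

\subsection{Free Energy and Finite Energy Weak Solutions}
We assume that $W\in C^2((0,\infty))$, $W\ge1$, and
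\begin{equation}\label{W}
\lim_{r\to0}r^{a+2}W''(r)\in(0,\infty),\qquad \lim_{r\to\infty}r^{2-\gamma}W''(r)\in(0,\infty)
\end{equation}
for some $\gamma>1$ and $a\in(-2,0)\cup(0,\infty)$. The condition $W\ge1$ is a normalization. There are two cases.
\begin{itemize}
\item If $a<0$, then $W$ and $p$ are continuous on $[0,\infty)$, and we set $W_\alpha=W$. The value $a=-1$ describes an ideal gas at low density and includes the usual pressures of Van-der-Waals type.
\item If $a>0$, then $W$ and $-p$ grow like $r^{-a}$ at vacuum. We let $W_\alpha=W$ on $[1/\alpha,\infty)$, and let $W_\alpha$ be the second-order Taylor polynomial of $W$ at $1/\alpha$ on $[0,1/\alpha]$.
\end{itemize}
In both cases $p_\alpha=rW_\alpha'-W_\alpha$. Fix $L>0$ with $W''+L\ge1$ and put
\[
H=W+\tfrac L2r^2,\qquad h=p+\tfrac L2r^2,
\]
so that $h'=rH''>0$. Define $H_\alpha$ and $h_\alpha$ in the same way. Since $H''$ is comparable to $1+r^{-a-2}+r^{\gamma-2}$, there are constants $C$ and $\Lambda$ such that
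\begin{equation}\label{H}
r|H'|+r^2H''\le CH,\qquad (H')^2\le\Lambda HH'',\qquad H''(r')\le CH''(r)\ \text{ for }\tfrac r2\le r'\le2r .
\end{equation}
For large $\alpha$, the function $H_\alpha$ is convex, $h_\alpha$ is non-decreasing, $W_\alpha\ge1$, and $|p_\alpha|+|h_\alpha|\le CH_\alpha$. Moreover $W_\alpha(r)\ge r^\gamma/C$, and if $a>0$ then
\begin{equation}\label{cold}
W_\alpha(r)\ge W(\max\{r,1/\alpha\})\ge C^{-1}(r+1/\alpha)^{-a}.
\end{equation}
With $\mm=\rho\uu$, the energies of the two systems are
\[
E=\int_\Omega\frac{|\mm|^2}{2\rho}+W(\rho)+\frac\kappa2|\nabla\rho|^2,\qquad
E_\alpha=\int_\Omega\frac{|\mm|^2}{2\rho}+W_\alpha(\rho)+\frac\alpha2|\rho-c|^2+\frac\kappa2|\nabla c|^2 .
\]
We write $E^0$ and $E^0_\alpha$ for their values at the initial data.

\begin{definition}[cf.\ \cite{CRW,OW}]\label{def:r}
Let $\tilde\gamma=\max\{2,\gamma\}$, and let $(\rho^0,\mm^0,c^0)$ satisfy $\rho^0\ge0$, $c^0\in H^1$ and $E_\alpha^0<\infty$. A \emph{finite energy weak solution of \eqref{rNSK}} is a triple with
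\begin{gather*}
0\le\rho\in\Cw([0,T];L^{\tilde\gamma}),\qquad \uu\in L^2(0,T;H_0^1),\qquad \rho\uu\in\Cw([0,T];L^{2\tilde\gamma/(\tilde\gamma+1)}),\\
c\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad \partial_tc\in L^2(\Omega_T),
\end{gather*}
which attains the data and has the following properties.
\begin{enumerate}
\item The continuity equation holds for test functions in $C_c^\infty((0,T)\times\overline\Omega)$, and the momentum equation holds in $\mathcal D'(\Omega_T)$.
\item The equation and the boundary condition for $c$ hold almost everywhere.
\item $E_\alpha(t)+\int_0^t\int_\Omega\Sv(\nabla\uu):\nabla\uu+\beta|\partial_tc|^2\le E_\alpha^0$ for almost all $t$.
\end{enumerate}
\end{definition}

We use the following existence theorem \cite[Theorem 2.1]{OW}. \emph{Let the pressure $\tilde p\in C([0,\infty))\cap C^1((0,\infty))$ satisfy $\tilde p\ge0$, $\tilde p(0)=0$, $\tilde p(r)\le A_1r^\gamma+A_2$ and $\tilde p'(r)\ge A_3r^{\gamma-1}-A_2$, with $A_i>0$ and $\gamma>1$. Then the relaxation model has a finite energy weak solution for all $\alpha,\beta>0$ and all data of finite energy.} If $a>0$ and $\alpha$ is large, this applies to $\tilde p=p_\alpha-p_\alpha(0)$. The potential used in \cite{OW} differs from $W_\alpha$ by an affine function, which does not affect the energy inequality because mass is conserved.

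\begin{definition}\label{def:NSK}
A \emph{weak solution of \eqref{NSK}} with data $(\rho^0,\mm^0)$ is a pair with
\[
0\le\rho\in\Cw([0,T];H^1),\quad \uu\in L^2(0,T;H_0^1),\quad \rho\uu\in\Cw([0,T];L^{3/2}),\quad p(\rho)\in L^1(\Omega_T),
\]
which attains the data, satisfies the continuity equation as above, and satisfies
\begin{equation}\label{weak}
\Big[\int_\Omega\rho\uu\cdot\psi\Big]_0^t=\int_0^t\!\int_\Omega\rho\uu\cdot\partial_t\psi+\big(\rho\uu\otimes\uu-\Sv(\nabla\uu)\big):\nabla\psi+p(\rho)\dv\psi+\kappa\,Q(\rho,\psi)
\end{equation}
for all $t$ and all $\psi\in C^2([0,T]\times\overline\Omega;\mathbb R^d)$ vanishing on $\partial\Omega$. Here
\[
Q(\rho,\psi)=\rho\nabla\rho\cdot\nabla\dv\psi+\tfrac12|\nabla\rho|^2\dv\psi+\nabla\rho\otimes\nabla\rho:\nabla\psi .
\]
It is a \emph{finite energy weak solution} if, in addition, for almost all $t$
\begin{equation}\label{EI}
E(t)+\int_0^t\!\int_\Omega\Sv(\nabla\uu):\nabla\uu\le E^0 .
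\end{equation}
\end{definition}

Since $\dv\psi$ need not vanish on $\partial\Omega$, identity \eqref{weak} contains the Neumann condition for $\rho$ in weak form.

\subsection{Relaxation Limit}

\begin{theorem}\label{thm:limit}
There is an absolute constant $n\ge25$ with the following property. Let $W$ satisfy \eqref{W}. For a sequence $\alpha\to\infty$ and $0<\beta=\beta(\alpha)\le\alpha^{-3/4}$, let $(\rho_\alpha,\uu_\alpha,c_\alpha)$ be finite energy weak solutions of \eqref{rNSK} with $\sup_\alpha E_\alpha^0<\infty$. Assume either that $\min\{a,\gamma\}\ge n$, or more generally that
\begin{equation}\label{B}
\sup_\alpha\Big(\|\rho_\alpha\|_{L^\infty(0,T;L^n)}+\|(\rho_\alpha+1/\alpha)^{-1}\|_{L^\infty(0,T;L^n)}\Big)<\infty .
\end{equation}
Then, along a subsequence,
\begin{align*}
&\rho_\alpha\to\rho\ \text{ in }L^\infty(0,T;L^2),&& c_\alpha\to\rho\ \text{ in }L^2(0,T;H^1),\\
&\uu_\alpha\rightharpoonup\uu\ \text{ in }L^2(0,T;H_0^1),&& \rho_\alpha\uu_\alpha\to\rho\uu\ \text{ in }\Cw([0,T];L^{3/2}),\\
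&p_\alpha(\rho_\alpha)\to p(\rho)\ \text{ in }L^1(\Omega_T),&& \sqrt\alpha\,(\rho_\alpha-c_\alpha)\to0\ \text{ in }L^2(\Omega_T).
\end{align*}
The pair $(\rho,\uu)$ is a weak solution of \eqref{NSK} whose data are the weak limits of $(\rho_\alpha^0,\mm_\alpha^0)$. It satisfies \eqref{EI} with $\lim E_\alpha^0$ in place of $E^0$, and $\rho\in L^2(0,T;H^{1+6/25})$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $\min\{a,\gamma\}\ge n$, then \eqref{B} follows from the energy inequality and \eqref{cold}, and the solutions of \eqref{rNSK} exist by \cite{OW}. The theorem is then unconditional. For all other pressures in \eqref{W} it says that the limit can fail only through concentration of mass or approach to vacuum.
\item The scaling $\beta=O(\alpha^{-1})$ of \cite{HKMR} is covered. In contrast to \cite{CRW}, we do not allow every $\beta\to0$, and we obtain no rate.
\item The constant $n$ can be computed from the proof. It is large, and we have not tried to optimize it.
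\end{enumerate}
\end{remark}

\subsection{Global Existence}

\begin{theorem}\label{thm:ex}
Let $W$ satisfy \eqref{W} with $a>24$ and $\gamma>1$. Let $\rho^0\in H^1$ be positive almost everywhere, with $W(\rho^0)\in L^1$ and $|\mm^0|^2/\rho^0\in L^1$. Then for every $T>0$ there is a finite energy weak solution of \eqref{NSK} with these data. It satisfies $\rho>0$ almost everywhere and, for some $s>0$,
\[
\rho\in L^2(0,T;H^{1+s}),\qquad p(\rho)\in L^{1+2s/3}(\Omega_T).
\]
\end{theorem}

Assumption \eqref{W} concerns only the limits $r\to0$ and $r\to\infty$. In both theorems $W$ may therefore agree with the Van-der-Waals free energy on any prescribed compact range of densities in its domain.

Some condition that keeps the density from vacuum is needed for compactness, as the next result shows. Definition~\ref{def:NSK} makes sense verbatim on a cube.

\begin{proposition}\label{prop:counter}
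Let $W$ satisfy \eqref{W} with $a<0$, and let $\Omega=(0,1)^d$. There are stationary finite energy weak solutions $(\rho_j,0)$ of \eqref{NSK} such that $\rho_j$ is bounded in $W^{1,\infty}$ and converges uniformly to some $\rho$, but $(\rho,0)$ is not a weak solution.
\end{proposition}

\section{The Order Parameter and Admissible Test Functions}\label{sec:prep}

In Sections~\ref{sec:prep}--\ref{sec:unif} we work under the hypotheses of Theorem~\ref{thm:limit} and drop the index $\alpha$ from the solution. We set
\[
z=\alpha(\rho-c),\qquad\zeta=\beta\partial_tc,\qquad\text{so that}\qquad-\kappa\Delta c=z-\zeta .
\]
Let $I=(1/\alpha,T)$. The symbol $\|\cdot\|_{m,q}$ denotes the $L^m_tL^q_x$ norm, taken over $I$ if the expression contains $c$, and over $(0,T)$ otherwise. All statements hold for $\alpha\ge\alpha_0$, where $\alpha_0$ may depend on all the data. We distinguish three kinds of bounds.
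\begin{itemize}
\item $C$ denotes constants independent of $\alpha$, $\beta$ and the parameter $\ell$ of Section~\ref{sec:unif}.
\item $X\la Y$ means $X\le C\alpha^{N/n}Y$, where $N$ is an absolute constant, independent of $n$. We use finitely many such inequalities, and we choose $n$ so large that $N/n\le1/50$ in each of them.
\item We fix $b\in(24,25]$. Then $K$ denotes constants that depend only on $\Omega$, $T$, $\mu$, $\lambda$, $\kappa$, $L$, $\Lambda$, $b$ and an upper bound for
\begin{equation}\label{Kdata}
E_\alpha^0+\|\rho^0\|_1+\|(\rho+1/\alpha)^{-1}\|_{\infty,b}.
\end{equation}
\end{itemize}
The restricted dependence of $K$ will be used in Section~\ref{sec:ex}. By the energy inequality, conservation of mass and the inequalities of Korn and Poincar\'e, we have on all of $(0,T)$
\begin{equation}\label{energy}
\sup_t\Big(\|\sqrt\rho\,\uu\|_2+\|c\|_{H^1}+\sqrt\alpha\|\rho-c\|_2+\|H_\alpha(\rho)\|_1\Big)+\|\uu\|_{L^2H^1}+\beta^{-1/2}\|\zeta\|_{L^2L^2}\le K .
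\end{equation}

We recall two standard tools. For $1\le q_1\le q_2\le\infty$ and $\vartheta=\frac32(\frac1{q_1}-\frac1{q_2})$,
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_{q_2}\le K(1+t^{-\vartheta})\|f\|_{q_1},\qquad
\|\nabla e^{t\Delta}f\|_{q_2}+\|e^{t\Delta}\dv f\|_{q_2}\le K(1+t^{-\frac12-\vartheta})\|f\|_{q_1};
\end{equation}
see \cite[Lemma 1.3]{Wi}. Here $e^{t\Delta}\dv$ is the adjoint of $-\nabla e^{t\Delta}$. In particular $\|f-e^{t\Delta}f\|_q\le K\sqrt t\,\|\nabla f\|_q$ for $t\le1$ and $1\le q\le\infty$.

The Bogovskii operator $\cB$ maps functions of mean zero in $L^q$ boundedly into $W_0^{1,q}$ for $1<q<\infty$, and $\dv\cB f=f$. The map $\cT\FF=\cB\dv\FF$, defined for fields with zero normal trace, extends to a bounded operator on $L^q$ \cite[Theorem 10.11]{FN}.

\begin{lemma}\label{lem:c}
We have $c>0$ in $I\times\Omega$ and
\begin{gather}
\|c\|_{\infty,\infty}+\|1/c\|_{\infty,\infty}+\|\zeta\|_{2,\infty}\la1,\qquad
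\|\nabla c\|_{\infty,\infty}+\|c\|_{L^\infty(I;H^2)}\la\alpha^{1/2},\label{c1}\\
\|H(c)\|_{\infty,1}+\|1/c\|_{\infty,b}+\|\rho/c\|_{\infty,12}+\|\partial_tc\|_{2,3/2}\le K,\label{c2}\\
\|\nabla\partial_tc\|_{2,2}\la\alpha^{2/3},\qquad\Big|\iI\rho\uu\cdot\nabla\partial_tc\Big|\la\alpha^{1/3}.\label{c3}
\end{gather}
In particular $c\ge2/\alpha$, so that $W_\alpha(c)=W(c)$.
\end{lemma}

\begin{proof}
Let $\tau=\beta/\alpha$ and
\[
\cG f(t)=\int_0^{t/\tau}e^{-\sigma}e^{(\kappa\sigma/\alpha)\Delta}f(t-\tau\sigma)\,\mathrm d\sigma .
\]
This is the Neumann solution of $\tau\partial_tv+v-\frac\kappa\alpha\Delta v=f$ with $v(0)=0$. By \eqref{heat},
\begin{equation}\label{G}
\|\cG f\|_{m,q_2}\le K\alpha^{\vartheta}\|f\|_{m,q_1},\qquad
\|\nabla\cG f\|_{m,q_2}+\|\cG\dv f\|_{m,q_2}\le K\alpha^{\frac12+\vartheta}\|f\|_{m,q_1}
\end{equation}
whenever $\vartheta<\frac12$. The energy estimate for $v$ gives $\|\nabla\cG\dv f\|_{2,2}\le K\alpha\|f\|_{2,2}$.

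By Duhamel's formula and the continuity equation,
\[
c=\cG\rho+e^{-t/\tau}e^{(\kappa t/\beta)\Delta}c^0,\qquad
\partial_tc=-\cG\dv(\rho\uu)+\tau^{-1}e^{-t/\tau}e^{(\kappa t/\beta)\Delta}\big(\rho^0-c^0+\tfrac\kappa\alpha\Delta c^0\big).
\]
For $t\in I$ we have $t/\tau\ge\alpha^{3/4}$, $\kappa t/\beta\ge\kappa/\alpha$ and $\tau^{-1}\le\alpha t/\tau$. The terms containing the data are therefore $O(\alpha^{-k})$ in $L^\infty(I;W^{1,\infty})$ for every $k$, and we ignore them.

\emph{Proof of \eqref{c1}.} The upper bounds for $c$ and $\nabla c$ follow from \eqref{G} with $q_1=n$. For $1\le\sigma\le2$, Jensen's inequality, \eqref{heat} and \eqref{B} give
\[
\big(e^{(\kappa\sigma/\alpha)\Delta}\rho+1/\alpha\big)^{-n}\le e^{(\kappa\sigma/\alpha)\Delta}(\rho+1/\alpha)^{-n}\le C\alpha^{3/2}.
\]
Hence $c\ge C^{-1}\alpha^{-3/(2n)}$. The momentum $\rho\uu$ is bounded in $L^2_tL^{6n/(n+6)}_x$ and in $L^\infty_tL^{2n/(n+1)}_x$. So \eqref{G} yields $\|\partial_tc\|_{2,\infty}\la\alpha^{3/4}$ and $\|\partial_tc\|_{\infty,2}\la\alpha^{1/2}$. The first bound gives the estimate for $\zeta$. The second, with $\|z\|_{\infty,2}\le K\alpha^{1/2}$ and elliptic regularity, gives the $H^2$ bound.

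\emph{Proof of \eqref{c2} and \eqref{c3}.} The function $\bar c=\cG\rho/\cG1$ is an average of $\rho$, and $c/\bar c\to1$ uniformly on $I\times\Omega$. We apply Jensen's inequality to $H_\alpha$ and to $(r+1/\alpha)^{-b}$, and use that $e^{t\Delta}$ preserves integrals. Since $r|H'|\le CH$ and $\alpha c\to\infty$ uniformly, this bounds the first two terms in \eqref{c2}. Interpolation between $L^2$ and $L^n$ gives $\|\rho/c-1\|_{\infty,12}\la\alpha^{-1/12}$, which bounds the third.

Now let $\rho_*=e^{\Delta/\alpha}\rho$. Writing $\rho=c+(\rho-c)$ and using \eqref{energy}, we find
\[
\|\rho_*\|_{H^1}+\alpha^{1/2}\|\rho-\rho_*\|_2\le K\quad\text{on }(0,T).
\]
Also $\|\rho_*\|_\infty\la1$ and $\|\nabla\rho_*\|_\infty\la\alpha^{1/2}$. By interpolation, $\|\nabla\rho_*\|_3\la\alpha^{1/6}$ and $\|\rho-\rho_*\|_3\la\alpha^{-1/3}$. We split $\dv(\rho\uu)=f+\dv\FF$ with $f=\dv(\rho_*\uu)$ and $\FF=(\rho-\rho_*)\uu$. Since $\uu$ is bounded in $L^2_tH^1_x\subset L^2_tL^6_x$,
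\[
\|f\|_{2,3/2}+\alpha^{1/2}\|\FF\|_{2,3/2}\le K,\qquad \|f\|_{2,2}+\alpha^{1/2}\|\FF\|_{2,2}\la\alpha^{1/6}.
\]
The bounds for $\cG$ now give $\|\partial_tc\|_{2,3/2}\le K$, $\|\partial_tc\|_{2,2}\la\alpha^{1/6}$ and $\|\nabla\partial_tc\|_{2,2}\la\alpha^{2/3}$. The last estimate in \eqref{c3} follows from
\[
\int_\Omega\rho\uu\cdot\nabla\partial_tc=\int_\Omega\FF\cdot\nabla\partial_tc-f\,\partial_tc .\qedhere
\]
\end{proof}

The pressure and the capillary force act on a vector field $\Psi$ vanishing on $\partial\Omega$ through
\[
\cF(\Psi)=\int_\Omega\big(p_\alpha(\rho)+\tfrac\alpha2\rho^2\big)\dv\Psi+\alpha\rho\nabla c\cdot\Psi .
\]
Since $\alpha\rho\nabla c=z\nabla c+\frac\alpha2\nabla c^2$, this has the two equivalent forms
\begin{align}
\cF(\Psi)&=\int_\Omega\big(p_\alpha(\rho)+\tfrac12(\rho+c)z\big)\dv\Psi+z\nabla c\cdot\Psi\label{F1}\\
&=\int_\Omega\Big(p_\alpha(\rho)+\frac{z^2}{2\alpha}\Big)\dv\Psi+z\dv(c\Psi).\label{F2}
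\end{align}

\begin{lemma}\label{lem:test}
Let $\Psi\in L^\infty(I;H_0^1)$ with $\partial_t\Psi\in L^2(I;L^{3/2})$, and let the negative part of $\dv\Psi$ belong to $L^1(I;L^\infty)$. Then
\[
\int_I\cF(\Psi)\le\cI(\Psi):=2\|\rho\uu\cdot\Psi\|_{\infty,1}+\iI\big(\Sv(\nabla\uu)-\rho\uu\otimes\uu\big):\nabla\Psi-\rho\uu\cdot\partial_t\Psi .
\]
\end{lemma}

\begin{proof}
Fix $\alpha$. Let $P=p_\alpha(\rho)+\frac\alpha2\rho^2+C_\alpha\in L^\infty_tL^1_x$, with the constant $C_\alpha$ chosen so that $P\ge0$. By \eqref{B} we have $\rho\uu\otimes\uu\in L^1_tL^2_x$ and $\rho\uu\in L^2_tL^3_x$.

We mollify the momentum equation in time with a non-negative kernel of width $\delta$. It then shows that $\nabla P^\delta(t)\in H^{-1}$, and hence $P^\delta(t)\in L^2$ \cite[Proposition 2.10]{AG}. So the mollified equation can be tested with $\eta(t)\Psi$, where $\eta\in C_c^\infty(I)$, $0\le\eta\le1$ and $\|\eta'\|_{L^1}\le2$.

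After integrating by parts in time, we let $\delta\to0$ and then $\eta\uparrow1$. All terms without $P$ converge, and the one containing $\eta'$ is bounded by $2\|\rho\uu\cdot\Psi\|_{\infty,1}$. The integral of $P^\delta$ against the negative part of $\dv\Psi$ converges by dominated convergence in time. For the positive part we use Fatou's lemma.
\end{proof}

\section{The Relaxation Error}\label{sec:error}

Let $R_1=h_\alpha(\rho)-h(c)$. Since $h_\alpha$ is monotone, $R_1z\ge0$.

\begin{proposition}\label{prop:D}
We have
\[
D:=\iI(\rho+c)z^2+R_1z+h'(c)|\nabla c|^2\la\alpha^{4/9}.
\]
\end{proposition}

The energy inequality alone bounds $\iI z^2$ only by $K\alpha$. What matters below is that $4/9<1/2$.

\begin{proof}
Let $D_0=\iI(\rho+c)z^2$, which is finite by \eqref{B} and \eqref{c1}, and let $G=\|c\|_{L^2(I;H^2)}$. By \eqref{c1} and elliptic regularity,
\begin{equation}\label{GD}
G^2+\|z\|_{2,2}^2\la1+D_0 .
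\end{equation}

\emph{Step 1: the test function.} Let $\varepsilon=\alpha^{-2/3}$, and let $\Omega_\varepsilon$ be the set of points of $\Omega$ within distance $\varepsilon$ of $\partial\Omega$. Take a smooth cut-off $0\le\chi\le1$ that equals $1$ on $\partial\Omega$, vanishes outside $\Omega_\varepsilon$, and satisfies $|\nabla\chi|\le C/\varepsilon$. Set
\[
\ww=\chi\nabla c-\cT(\chi\nabla c),\qquad\Psi=\kappa(\ww-\nabla c).
\]
Then $\dv\ww=0$, $\Psi\in L^\infty(I;H_0^1)$ and $\dv\Psi=z-\zeta\ge-\alpha c-|\zeta|$. By Lemma~\ref{lem:c}, $\Psi$ is admissible in Lemma~\ref{lem:test}.

We use the inequalities $\int_{\Omega_\varepsilon}|f|\le C\varepsilon\|f\|_{W^{1,1}}$ and $\|\nabla c\|_4^2\le C\|c\|_\infty\|c\|_{H^2}$. With $f=|\nabla c|^4$ they give
\begin{equation}\label{w4}
\|\ww\|_4^4\le C\varepsilon\|\nabla c\|_\infty\|\nabla c\|_4^2\|c\|_{H^2}\la\alpha^{-1/6}\|c\|_{H^2}^2 .
\end{equation}
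With $f=|\nabla c|^2$, and since $\|c\|_{H^2}\la\alpha^{1/2}$, they give
\begin{equation}\label{gradPsi}
\|\nabla\Psi\|_2\le C\|c\|_{H^2}+C\varepsilon^{-1/2}\|c\|_{H^2}^{1/2}\la\alpha^{1/3}\|c\|_{H^2}^{1/2}.
\end{equation}

\emph{Step 2: coercivity.} Write $y=z-\zeta=-\kappa\Delta c$. We have
\[
p_\alpha(\rho)+\tfrac12(\rho+c)z=p(c)+R_1+\tfrac12\big(1-\tfrac L\alpha\big)(\rho+c)z .
\]
So \eqref{F1} becomes
\begin{equation}\label{FPsi}
\begin{aligned}
\cF(\Psi)=\int_\Omega&\ \kappa p'(c)|\nabla c|^2+R_1y+\tfrac12\big(1-\tfrac L\alpha\big)(\rho+c)zy+\kappa^2|\nabla c|^2\Delta c\\
&-\kappa\zeta|\nabla c|^2+\kappa z\nabla c\cdot\ww .
\end{aligned}
\end{equation}
For smooth $c$,
\[
\dv\Big(c\,\nabla^2c\,\nabla c-c\,\Delta c\,\nabla c-\tfrac12|\nabla c|^2\nabla c\Big)=c|\nabla^2c|^2-c(\Delta c)^2-\tfrac32|\nabla c|^2\Delta c .
\]
If $\nabla c\cdot\nn=0$ on $\partial\Omega$, then $|\nn\cdot\nabla^2c\,\nabla c|\le C|\nabla c|^2$ there. We integrate the identity and extend the result by density to $H^2$ functions with the Neumann condition. Since $|\nabla^2c|^2\ge\frac13(\Delta c)^2$, we obtain
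\[
\kappa^2\int_\Omega|\nabla c|^2\Delta c\ge-\frac49\int_\Omega c\,y^2-C\int_{\partial\Omega}c|\nabla c|^2 .
\]
The boundary integral is $\la\|c\|_{H^2}$. Because $\frac12-\frac49>\frac1{20}$, for large $\alpha$ we have pointwise
\[
\tfrac12\big(1-\tfrac L\alpha\big)(\rho+c)zy-\tfrac49c\,y^2\ge\tfrac1{20}(\rho+c)z^2-C(\rho+c)\zeta^2 .
\]
The functions $R_1$, $|\nabla c|^2$ and $\rho+c$ are bounded in $L^\infty(I;L^1)$, and $\|\zeta\|_{2,\infty}\la1$. So all remaining terms containing $\zeta$ have integral $\la1$. The same holds for $(h'(c)-p'(c))|\nabla c|^2=Lc|\nabla c|^2$. Finally, by \eqref{w4} and \eqref{GD},
\[
\iI|z||\nabla c||\ww|\le\int_I\|z\|_2\|\nabla c\|_4\|\ww\|_4\la\alpha^{-1/24}(1+D_0).
\]
Inserting these bounds in \eqref{FPsi} and using Lemma~\ref{lem:test}, we arrive at
\begin{equation}\label{D1}
D\la|\cI(\Psi)|+(1+D_0)^{1/2}+\alpha^{-1/24}D_0 .
\end{equation}

\emph{Step 3: viscosity and inertia.} First,
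\[
\|\rho\uu\cdot\Psi\|_{\infty,1}\le C\|\Psi\|_{\infty,3}\le C\|\nabla c\|_{\infty,3}\la\alpha^{1/6}.
\]
The function $\rho|\uu|^2$ is bounded in $L^\infty_tL^1_x\cap L^1_tL_x^{3n/(n+3)}$. It is therefore bounded in $L^{m'}_tL^2_x$, where $m'$ is conjugate to $m=4+\frac{18}{n-6}$. So is $\nabla\uu$. By \eqref{gradPsi} and \eqref{c1},
\[
\iI\big|\Sv(\nabla\uu)-\rho\uu\otimes\uu\big||\nabla\Psi|\la\alpha^{1/3}\|c\|_{L^{m/2}(I;H^2)}^{1/2}\la\alpha^{1/3}(1+G)^{1/2}.
\]
The part $-\kappa\nabla\partial_tc$ of $\partial_t\Psi$ contributes $\la\alpha^{1/3}$ by \eqref{c3}. For the other part, let $\frac1q=\frac56-\frac1n$. Then
\[
\iI|\rho\uu\cdot\partial_t\ww|\le C\|\chi\nabla\partial_tc\|_{2,q}\le C\varepsilon^{\frac13-\frac1n}\|\nabla\partial_tc\|_{2,2}\la\alpha^{4/9}.
\]
Now \eqref{D1} and \eqref{GD} give
\[
D\la\alpha^{4/9}+\alpha^{1/3}(1+D_0)^{1/4}+(1+D_0)^{1/2}+\alpha^{-1/24}D_0 .
\]
Since $D_0\le D$ and $D_0<\infty$, the last term can be absorbed, and Young's inequality completes the proof.
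\end{proof}

We now estimate the remainder that appears when $\rho$ is replaced by $c$ in \eqref{F2}.

\begin{lemma}\label{lem:R}
The function $R=p_\alpha(\rho)-p(c)+\frac{z^2}{2\alpha}$ satisfies
\[
\iI|R|\la\alpha^{-5/18},\qquad\iI|R||\nabla c|\la\alpha^{-1/18}.
\]
\end{lemma}

\begin{proof}
We have $R=R_1-\frac L{2\alpha}(\rho+c)z+\frac{z^2}{2\alpha}$. Where $|\rho-c|\ge c/2$, we have $|R_1|\le2R_1z/(\alpha c)$. This part of $R_1$ and the other two terms of $R$ thus have $L^1$ norm $\la(1+D)/\alpha\la\alpha^{-5/9}$. As $|\nabla c|\la\alpha^{1/2}$, they satisfy both bounds.

Where $|\rho-c|<c/2$, we have $\rho\ge1/\alpha$, and \eqref{H} gives $|R_1|\le Ch'(c)|z|/\alpha$. Hence
\[
|R_1|\le C\alpha^{-1/2}\,h'(c)^{1/2}\,(R_1z)^{1/2}.
\]
Moreover $\iI h'(c)\le C\iI H(c)/c\la1$. By the Cauchy--Schwarz inequality, this part contributes $\la\alpha^{-1/2}D^{1/2}$ to the first integral and $\la\alpha^{-1/2}D$ to the second.
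\end{proof}

\section{Uniform Regularity}\label{sec:unif}

\begin{proposition}\label{prop:unif}
Let $s=6/b$. Then
\[
\|c\|_{L^2(I;H^{1+s})}+\|H(c)\|_{L^{1+2s/3}(I\times\Omega)}\le K .
\]
\end{proposition}

\begin{proof}
Since $b>24$, we can fix $\sigma\in(2s,\frac12)$. Define $q\in(3,6)$ by $\sigma=\frac3q-\frac12$. For $0<\ell\le1$ let
\[
J=e^{\ell^2\Delta},\qquad\Phi=\cB(c-Jc),\qquad\Psi=\Phi/c,
\]
and put $Z=\|c^{-2}\nabla c\|_{2,2}$.

We have $\|c-Jc\|_2\le K\ell$ and $\|c-Jc\|_6\le K$. By interpolation and Morrey's embedding,
\begin{equation}\label{Phi}
\|\nabla\Phi\|_{\infty,q}+\|\Phi\|_{\infty,\infty}\le K\ell^\sigma .
\end{equation}
Also $\partial_t\Phi=-\cT\int_0^{\ell^2}\nabla e^{t'\Delta}\partial_tc\,\mathrm dt'$. So \eqref{heat} and \eqref{c2} give
\begin{equation}\label{Phit}
\|\partial_t\Phi\|_{2,3/2}\le K\ell .
\end{equation}
By Lemma~\ref{lem:c}, $\dv\Psi$ is bounded and $\Psi$ is admissible in Lemma~\ref{lem:test}.

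\emph{Step 1: the force.} Since $p'(c)=cW''(c)$, two integrations by parts give
\[
\int_\Omega p(c)\dv\Psi=-\int_\Omega\nabla W'(c)\cdot\Phi=\int_\Omega W'(c)(c-Jc).
\]
Hence \eqref{F2} becomes
\[
\cF(\Psi)=\int_\Omega\kappa\nabla c\cdot\nabla(c-Jc)+H'(c)(c-Jc)+(\zeta-Lc)(c-Jc)+R\dv\Psi .
\]
No term of the form $\nabla c\otimes\nabla c:\nabla\Psi$ is left. The space-time integral of the third term is at most $K\ell$ in absolute value. For the last term we use
\[
|\dv\Psi|\la|c-Jc|+|\Phi||\nabla c|,\qquad|c-Jc|\la\min\{1,\ell\alpha^{1/2}\}\le\ell^{1/2}\alpha^{1/4}.
\]
By Lemma~\ref{lem:R} and \eqref{Phi},
\[
\iI|R\dv\Psi|\la\alpha^{-1/36}\ell^{1/2}+\alpha^{-1/18}\ell^\sigma .
\]
For $\alpha\ge\alpha_0$, with $\alpha_0$ independent of $\ell$, this integral is therefore at most $\ell^\sigma$.

\emph{Step 2: viscosity and inertia.} We use \eqref{energy}, \eqref{c2}, \eqref{Phi}, \eqref{Phit} and H\"older's inequality. The first term of $\cI(\Psi)$ is at most
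\[
2\|\Phi\|_{\infty,\infty}\|\sqrt\rho\,\uu\|_{\infty,2}\|\rho/c^2\|_{\infty,1}^{1/2}\le K\ell^\sigma .
\]
The other three satisfy
\begin{align*}
\iI|\nabla\uu||\nabla\Psi|&\le K\|\nabla\uu\|_{2,2}\Big(\|\nabla\Phi\|_{\infty,3}\|\tfrac1c\|_{\infty,6}+\|\Phi\|_{\infty,\infty}Z\Big),\\
\iI\rho|\uu|^2|\nabla\Psi|&\le K\|\tfrac\rho c\|_{\infty,12}\|\uu\|_{2,6}^2\Big(\|\nabla\Phi\|_{\infty,3}+\|\Phi\|_{\infty,\infty}\|\nabla c\|_{\infty,2}\|\tfrac1c\|_{\infty,12}\Big),\\
\iI\rho|\uu||\partial_t\Psi|&\le K\|\tfrac\rho c\|_{\infty,12}\|\uu\|_{2,6}\Big(\|\partial_t\Phi\|_{2,3/2}+\|\Phi\|_{\infty,\infty}\|\partial_tc\|_{2,3/2}\|\tfrac1c\|_{\infty,12}\Big).
\end{align*}
Together with Step 1 and Lemma~\ref{lem:test}, this proves
\begin{equation}\label{Eell}
\iI\kappa\nabla c\cdot\nabla(c-Jc)+H'(c)(c-Jc)\le K\ell^\sigma(1+Z).
\end{equation}

\emph{Step 3: conclusion.} Let $\phi=\sqrt{H(c)}$. By \eqref{H} and the Cauchy--Schwarz inequality,
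\[
\big(\sqrt{H(r)}-\sqrt{H(r')}\big)^2\le\tfrac\Lambda4\big(H'(r)-H'(r')\big)(r-r').
\]
The kernel of $J$ is symmetric and non-negative, and $J1=1$. It follows that
\[
0\le\int_\Omega\phi\,(\phi-J\phi)\le\frac\Lambda4\int_\Omega H'(c)(c-Jc).
\]
Let $A$ be the non-negative Neumann Laplacian. Its eigenvalues $\xi$ satisfy
\[
\int_0^1\big(1-e^{-\ell^2\xi}\big)\ell^{-1-2s}\,\mathrm d\ell\ge\xi^s/K .
\]
Moreover $\|f\|_{H^\theta}\le K(\|f\|_2+\|A^{\theta/2}f\|_2)$ for $0\le\theta\le2$. We multiply \eqref{Eell} by $\ell^{-1-2s}$, integrate over $\ell\in(0,1)$, and expand $c$ and $\phi$ in eigenfunctions. Since $\sigma>2s$,
\[
\|c\|_{L^2(I;H^{1+s})}^2+\|\phi\|_{L^2(I;H^s)}^2\le K(1+Z).
\]
By the embedding $H^s\subset L^{6/(3-2s)}$ and the choice $s=6/b$,
\[
Z\le\|\nabla c\|_{2,\,6/(3-2s)}\|1/c\|_{\infty,b}^2\le K\|c\|_{L^2(I;H^{1+s})}.
\]
The last norm is finite and enters only to the first power. So $c$ and $\phi$ are bounded by $K$ in the norms above. In particular $H(c)$ is bounded in $L^1(I;L^{3/(3-2s)})\cap L^\infty(I;L^1)$, and hence in $L^{1+2s/3}(I\times\Omega)$.
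\end{proof}

\section{The Relaxation Limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We restore the index $\alpha$ and pass to subsequences without comment. We may assume that $E_\alpha^0$ converges and that $\uu_\alpha\rightharpoonup\uu$ in $L^2(0,T;H_0^1)$.

\emph{Density.} By the continuity equation and the Arzel\`a--Ascoli theorem, $\rho_\alpha\to\rho$ in $C([0,T];(H^1)')$. By \eqref{energy}, $\rho_\alpha-c_\alpha\to0$ in $L^\infty_tL^2_x$, and $c_\alpha$ is bounded in $L^\infty_tH^1_x$. Hence $c_\alpha$ and $\rho_\alpha$ converge to $\rho$ in $L^\infty_tL^2_x$, and $\rho\in\Cw([0,T];H^1)$.

On $(0,1/\alpha)\times\Omega$, the integrals of $|\nabla c_\alpha|^2$, $|p_\alpha(\rho_\alpha)|$ and $z_\alpha^2/\alpha$ are $O(1/\alpha)$ by \eqref{energy}. On $I$ we use Proposition~\ref{prop:unif} and interpolation. This gives
\[
c_\alpha\to\rho\quad\text{in }L^2(0,T;H^1).
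\]
By \eqref{B} and Fatou's lemma, $\rho>0$ almost everywhere. By lower semicontinuity,
\begin{equation}\label{limbound}
\|\rho\|_{L^2(0,T;H^{1+s})}+\|H(\rho)\|_{L^{1+2s/3}(\Omega_T)}\le K .
\end{equation}
The choice $b=25$ gives the regularity stated in the theorem.

\emph{Pressure.} Since $|p|\le CH$, Proposition~\ref{prop:unif} and Vitali's theorem give $1_I\,p(c_\alpha)\to p(\rho)$ in $L^1(\Omega_T)$. Proposition~\ref{prop:D} gives $z_\alpha^2/\alpha\to0$ in $L^1(\Omega_T)$. By Lemma~\ref{lem:R}, $p_\alpha(\rho_\alpha)\to p(\rho)$ in $L^1(\Omega_T)$.

\emph{Momentum.} Let $\psi$ be as in Definition~\ref{def:NSK}. It is admissible in the momentum equation of \eqref{rNSK}: multiplying it by cut-off functions keeps its gradient bounded, and all terms of the equation are integrable. We integrate by parts in \eqref{F2}, using the Neumann condition for $c_\alpha$, and obtain
\[
\cF(\psi)=\int_\Omega\Big(p_\alpha(\rho_\alpha)+\frac{z_\alpha^2}{2\alpha}\Big)\dv\psi+\zeta_\alpha\dv(c_\alpha\psi)+\kappa\,Q(c_\alpha,\psi).
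\]
Since $\zeta_\alpha\to0$ in $L^2(\Omega_T)$, the time integral of this expression converges to that of $\int_\Omega p(\rho)\dv\psi+\kappa Q(\rho,\psi)$.

The same formula bounds $\partial_t(\rho_\alpha\uu_\alpha)$ in $L^2(0,T;H^{-4})$. Hence $\rho_\alpha\uu_\alpha$ converges in $\Cw([0,T];L^{3/2})$, and therefore strongly in $L^2(0,T;H^{-1})$. Its limit is $\rho\uu$, because $\rho_\alpha$ converges strongly. It follows that $\rho_\alpha\uu_\alpha\otimes\uu_\alpha\rightharpoonup\rho\uu\otimes\uu$ in $L^2(0,T;L^{6/5})$. Thus the continuity equation and \eqref{weak} hold in the limit, with the limits of the initial data.

The energy inequality follows from Fatou's lemma for $W_\alpha(\rho_\alpha)$ and from the weak lower semicontinuity of the remaining terms, which are convex.
\end{proof}

\section{Global Existence}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $\Gamma=\max\{n,a,\gamma\}+1$. For small $\delta>0$ set
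\[
W^\delta(r)=W(r)+\delta\big(r^\Gamma+r^{-\Gamma}\big).
\]
This function satisfies \eqref{W} with both exponents equal to $\Gamma$, and we can keep the same $L$. The inequality $(H')^2\le\Lambda HH''$ is preserved under sums, by the Cauchy--Schwarz inequality. So it holds for $H^\delta$ with $\Lambda$ independent of $\delta$. Likewise $|p^\delta|\le CH^\delta$ uniformly in $\delta$.

Let $\rho^0_\delta$ be the truncation of $\rho^0$ to the interval $[\delta^{1/(2\Gamma)},\delta^{-1/(2\Gamma)}]$, and let $\mm_\delta^0=(\rho_\delta^0/\rho^0)^{1/2}\mm^0$. These data converge to $(\rho^0,\mm^0)$ in $H^1\times L^1$. Their energies with respect to $W^\delta$ converge to $E^0$, because $W(\rho^0_\delta)\le W(\rho^0)$ for small $\delta$ and the additional term is $O(\sqrt\delta)$.

Fix $\delta$ and take $\beta=1/\alpha$. For large $\alpha$, the theorem of \cite{OW} provides a finite energy weak solution of \eqref{rNSK} with free energy $W^\delta_\alpha$ and data $(\rho_\delta^0,\mm_\delta^0,\rho_\delta^0)$. Its initial energy equals the energy of $(\rho_\delta^0,\mm_\delta^0)$ with respect to $W^\delta$. Theorem~\ref{thm:limit} then yields a finite energy weak solution $(\rho_\delta,\uu_\delta)$ of \eqref{NSK} for $W^\delta$.

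Choose $b=\min\{a,25\}$. Since $W^\delta\ge W$, inequality \eqref{cold} shows that the quantity \eqref{Kdata} is bounded independently of $\delta$. So the constant $K$ in \eqref{limbound} does not depend on $\delta$:
\[
\|\rho_\delta\|_{L^2(0,T;H^{1+s})}+\|H^\delta(\rho_\delta)\|_{L^{1+2s/3}(\Omega_T)}\le K .
\]

By the energy inequality, $\rho_\delta$ is bounded in $L^\infty_tH^1_x$ and $\rho_\delta\uu_\delta$ is bounded in $L^\infty_tL^{12/7}_x$. As in Section~\ref{sec:limit}, a subsequence satisfies $\rho_\delta\to\rho$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and almost everywhere. Since $W(\rho)$ is integrable by Fatou's lemma, $\rho>0$ almost everywhere. Hence $p^\delta(\rho_\delta)\to p(\rho)$ almost everywhere, and in $L^1(\Omega_T)$ by the uniform bound above. The strong convergence in $L^2_tH^1_x$ allows us to pass to the limit in $Q$. The convective terms and the energy inequality are treated as in Section~\ref{sec:limit}, and the uniform bound gives the stated regularity.
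\end{proof}

\section{Loss of Compactness at Vacuum}\label{sec:counter}

The idea is to fill a vacuum region with many small droplets. Their mass tends to zero, but the stress they transmit does not.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Subtracting a constant from $W$ changes neither \eqref{weak} nor \eqref{EI}, so we may assume $p(0)=0$. Fix $P>0$ with $|p|\le P/2$ on $[0,1]$. For $0<k\le1$ and $0<r\le k$ let
\[
V_k(r)=r\int_r^k\frac{P-p(r')}{r'^2}\,\mathrm dr' .
\]
Then
\[
rV_k'-V_k=p-P,\qquad\tfrac P2\big(1-\tfrac rk\big)\le V_k(r)\le\tfrac{3P}2\big(1-\tfrac rk\big).
\]
The solution of $\kappa\theta''=V_k'(\theta)$ with $\theta(0)=k$ and $\theta'(0)=0$ is even and satisfies $\frac\kappa2\theta'^2=V_k(\theta)$. It reaches zero at distance
\[
\ell(k)=\int_0^k\Big(\frac\kappa{2V_k(r)}\Big)^{1/2}\mathrm dr,
\]
which is continuous in $k$ and comparable to $k$. We call this profile on $[-\ell(k),\ell(k)]$ a droplet of height $k$. Its slope is bounded independently of $k$, and
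\begin{equation}\label{stress}
p(\theta)-\kappa\theta\theta''+\tfrac\kappa2\theta'^2=P .
\end{equation}

Fix $k_0$ with $\ell_0=\ell(k_0)<1$. For large $j$ choose $k_j$ with $(2j+1)\ell(k_j)=1-\ell_0$; then $k_j\to0$. Define $\rho_j=\rho_j(x_1)$ as follows. On $[0,\ell_0]$ it is the right half of the droplet of height $k_0$. On $[\ell_0,1]$ it consists of $j$ adjacent droplets of height $k_j$, followed by the left half of another one. The functions $\rho_j$ are uniformly Lipschitz and satisfy the Neumann condition.

The product $\rho_j\rho_j'$ is Lipschitz continuous and vanishes at $x_1=0$ and $x_1=1$, so we can integrate by parts in the first term of $Q$. The terms containing $\partial_i\psi_i$ with $i\ge2$ integrate to zero, since their coefficients depend only on $x_1$. By \eqref{stress},
\[
\int_\Omega p(\rho_j)\dv\psi+\kappa Q(\rho_j,\psi)=P\int_\Omega\partial_1\psi_1=0 .
\]
Thus $(\rho_j,0)$ is a stationary finite energy weak solution.

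The uniform limit $\rho$ consists of the first half droplet and vanishes for $x_1>\ell_0$. For $\rho$, the same computation gives $P\int_{\{x_1<\ell_0\}}\partial_1\psi_1$. This is non-zero for a suitable $\psi\in C_c^\infty(\Omega)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that the relaxation model of \cite{HKMR} approximates the NSK equations for large data and beyond the lifespan of classical solutions, provided the density stays away from zero and infinity in an integral sense. A sufficiently steep pressure enforces this condition. The limit gives global weak solutions of the initial-boundary value problem for the NSK equations with constant viscosities, constant capillarity and a cold pressure.

Three questions remain open. First, the exponents $n$ and $24$ come from the method, and we do not know the weakest singularity at vacuum that restores compactness. Second, the hard-sphere singularity of the Van-der-Waals law is not covered. Third, we do not know whether global weak solutions exist for pressures that are regular at vacuum. Proposition~\ref{prop:counter} does not exclude this, since the initial energies there do not converge to the energy of the limit. It does show that weak sequential stability cannot follow from an energy bound alone in that case.

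\end{document}
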